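\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ii}{{\bf i}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\GG}{\mathfrak G}
\newcommand{\bk}{{\bf k}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bh}{{\bf h}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}

\title{The optimal stability time for two classes of 1-d Hamiltonian Derivative Nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
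Consider two classes of Hamiltonian Derivative Nonlinear Schr\"odinger (DNLS) equations on the circle, with a random convolution potential whose Fourier coefficients decay like $|j|^{-m}$. The nonlinearities may depend smoothly on $x$ and need not be gauge invariant. For almost every potential and every $p>2$, we prove that solutions of size $\varepsilon\ll1$ in $H^p$ stay smaller than $2\varepsilon$ for a time $\varepsilon^{-r}$, whenever $r<\min\{2+\frac{4p-2}{m+1},\,2p-2\}$. Conversely, for a cubic equation in each class, almost every potential and $p>3$, this fails whenever $r>2+\frac{4p-2}{m+1}$. For $m>1$ and $p$ large the two results give the exact exponent of the stability time. In particular, the regularity required for almost global stability must grow with $r$.
\end{abstract}

\noindent{\bf Keywords.} DNLS equations, unbounded nonlinearity, long time stability, Birkhoff normal form, small divisors, instability.

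\medskip
\noindent{\bf AMS subject classifications.} 37K55, 37J40, 35Q55.

\section{Introduction}

How long does a small solution of a Hamiltonian PDE stay small in a given Sobolev norm? Consider
\begin{equation}\label{nls}
\ii\psi_t=\psi_{xx}+V*\psi+f(x,\psi,\bar\psi,\psi_x,\bar\psi_x),\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z,
\end{equation}
where $f$ is at least quadratic at $\psi=0$. The \emph{stability time} $T_p(\varepsilon)$ is the supremum of the $T$ such that every solution with $\|\psi(0)\|_{H^p}\le\varepsilon$ exists and satisfies $\|\psi(t)\|_{H^p}<2\varepsilon$ for $|t|\le T$. For the equations below, local theory gives $T_p(\varepsilon)\gtrsim\varepsilon^{-1}$. An almost global result says that, for typical $V$ and any $r$, one has $T_p(\varepsilon)\ge\varepsilon^{-r}$ once $p$ is large in terms of $r$.

For nonlinearities without derivatives, such results go back to Bourgain \cite{Bo96} and to Bambusi and Gr\'ebert \cite{BG06}. Biasco, Massetti and Procesi \cite{BMP} reach times $\varepsilon^{-cp}$ for gauge invariant semilinear equations; they describe the computation of the stability time as out of reach. Bernier and Gr\'ebert \cite{BG22} remove the dependence of $p$ on $r$, with a constant $C_p$ in place of $2$, for semilinear equations with non decaying multipliers that are constant on dyadic blocks.

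For nonlinearities with derivatives, Yuan and Zhang \cite{YZ} treat a translation invariant DNLS equation. Estimates of subexponential and exponential type for DNLS are given by Cong, Mi and Wang \cite{CMW} and by Cong, Mi, Wu and Zhang \cite{CMWZ}. Feola and Iandoli \cite{FI} prove almost global existence, in high regularity, for quasi-linear Hamiltonian equations. Our starting point is the paper of J.~Zhang \cite{Z}, who proves almost global stability for two classes of $x$-dependent DNLS equations. The proof there needs $p$ of order $r^4$, and a set of potentials of small measure is excluded.

Less is known about upper bounds. Gr\'ebert and Thomann \cite{GT} construct resonant exchanges of energy when $V=0$. Guardia \cite{Gu} obtains growth of Sobolev norms on $\mathbb T^2$ with a potential, on much longer time scales when the data are small. Recently Yu and Li \cite{YL} found the sharp order of $\log T$ in Gevrey and ultra-differentiable classes; their unstable examples are nonlocal equations with specially constructed frequencies. We know of no earlier matching bounds for a local equation with typical frequencies.

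\medskip
In this paper we consider both classes of \cite{Z}, with $|\hat V_j|\lesssim|j|^{-m}$. For $m>1$, $p$ large and almost every $V$, we show that the stability time of each class is
\[
\varepsilon^{-2-\frac{4p-2}{m+1}+o(1)} .
\]
The exponent has a simple origin. There are about $N$ nontrivial resonant quadruples of frequency $N$, and the potential detunes the best of them by only $N^{-m-1}$. A low mode of amplitude $\varepsilon$ shifts the frequencies, and it can cancel this detuning when $N^{-m-1}\approx\varepsilon^2$. The quadruple then exchanges its energy in time $\varepsilon^{-2}N^{2p-1}$.

The proof has three steps.

First step: we remove the monomials whose divisor is at least as large as all their indices. What remains is a transport term $c(\psi)\partial_x$ plus a bounded vector field. This is an elementary version of the reduction to constant coefficients in \cite{BD,FI}.

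Second step: we remove all monomials whose divisor is somewhat larger than $\varepsilon^2$; for other uses of quasi-resonant normal forms see \cite{BC}. The main point is a weight, introduced in Section 3, which is sharp on quadruples and is preserved by Lie brackets. Hence the iteration costs no regularity of the solution. The small divisor estimate refines the product condition of \cite{Bo05,BMP}, using the smallest effective index as in \cite{BG21}. As in \cite{BD}, we conclude with a modified energy.

Third step: we construct an unstable solution. The cancellation of a detuning by an action also appears in \cite{YL}. Here the resonant modes have to be found in a random spectrum, and they do not span an invariant subspace.

The paper is organized as follows. Section 2 states the results. Section 3 introduces a Lie algebra of vector fields, and Section 4 estimates its action on the Sobolev norm. Section 5 contains the non resonant condition and the normal form theorem, whose iteration is in the Appendix. Sections 6 and 7 prove the two main theorems.

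\section{Hamiltonian DNLS equations and main results}

\subsection{Hamiltonian DNLS equations}

Write $\psi=\sum\psi_je^{\ii jx}$, $\jb j=\max\{1,|j|\}$, $\|\psi\|_p^2=\sum\jb j^{2p}|\psi_j|^2$ and $(V*\psi)_j=\hat V_j\psi_j$. Fix $m>1/2$.

\medskip\noindent
{\bf Type I.} The indices run over $\mathbb Z^*=\mathbb Z$, and
\begin{equation}\label{I}
\ii\psi_t=\psi_{xx}+V*\psi+\ii\big(\tfrac12F_{x\bar\psi}+F_{\psi\bar\psi}\psi_x\big).
\end{equation}
Here $\hat V_j=\hat V_{-j}$, and the $\jb j^m\hat V_j$, $j\ge0$, are independent and uniform in $[-\frac12,\frac12]$.

\medskip\noindent
{\bf Type II.} The function $\psi$ has zero mean, $\mathbb Z^*=\mathbb Z\setminus\{0\}$, and
\begin{equation}\label{II}
\ii\psi_t=\psi_{xx}+V*\psi+\ii\,\partial_x\big(F_{\bar\psi}(x,\psi,\bar\psi)\big).
\end{equation}
Here the $\jb j^m\hat V_j$, $j\neq0$, are independent and uniform in $[-\frac12,\frac12]$.

\medskip
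In both cases we make the following assumption.
\begin{description}
\item[${\bf A}_\beta$:] $F$ is a holomorphic function of $(\psi,\bar\psi)$ near $0\in\mathbb C^2$ with values in $H^{\beta+1}(\mathbb T)$. It is real when $\bar\psi$ is the conjugate of $\psi$, and its Taylor series has no terms of degree less than three.
\end{description}
This is the setting of the proofs in \cite{Z}. With $\omega_j=j^2-\hat V_j$, both equations read
\[
\dot\psi_j=\ii\omega_j\psi_j-\ii\nu_j\,\partial P/\partial\bar\psi_j,
\]
where
\begin{equation}\label{P}
\nu_j=1,\quad P=\frac{\ii}{4\pi}\int(F_\psi\psi_x-F_{\bar\psi}\bar\psi_x)\,dx\quad\text{(I)},\qquad
\nu_j=-j,\quad P=\frac1{2\pi}\int F\,dx\quad\text{(II)}.
\end{equation}
Denote this vector field by $X=A+X_2+X_3+\cdots$, where $A$ is linear and $X_n$ has degree $n$.

Each tail $X_{\ge n}$, $n\ge2$, has the form $g_1\psi_x+g_2\bar\psi_x+g_0$, where the $g_i$ are functions of $(x,\psi,\bar\psi)$ and $g_1$ is real. Let $p>2$ and $\beta\ge p+2$. Integration by parts and the commutator estimate of \cite{KP} give, for $\psi\in H^{p+2}$ small in $H^p$,
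\begin{equation}\label{tail}
\|X_{\ge n}(\psi)\|_{p-1}\lesssim\|\psi\|_p^n,\qquad
|{\rm Re}(X_{\ge n}(\psi),\psi)_{H^p}|\lesssim\|\psi\|_p^{n+1}.
\end{equation}
The equations are symmetric hyperbolic systems plus a skew-adjoint Fourier multiplier, so the standard local theory applies \cite{K}. Small data in $H^p$ have unique solutions, which depend continuously on the data and continue as long as the $H^p$ norm stays small. Solutions with data in $H^{p+2}$ remain in $H^{p+2}$ on that interval.

\subsection{Main results}

\begin{Theorem}\label{T1}
For each type there is a set of potentials of full measure on which the following holds. Let $p_*>2$ and
\[
r<\min\Big\{2+\frac{4p_*-2}{m+1},\ 2p_*-2\Big\}.
\]
There is $\beta_*=\beta_*(m,p_*,r)$ such that, if $p\ge p_*$ and $F$ satisfies ${\bf A}_\beta$ with $\beta\ge p+\beta_*$, then $T_p(\varepsilon)\ge\varepsilon^{-r}$ for all sufficiently small $\varepsilon$.
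\end{Theorem}

\begin{Theorem}\label{T2}
There is an absolute constant $\lambda_0>0$ with the following property. Take $0<\lambda\le\lambda_0$ and
\begin{equation}\label{F}
F=\lambda|\psi|^4+e^{2\ii x}\psi^3\bar\psi+e^{-2\ii x}\psi\bar\psi^3
\end{equation}
in \eqref{I} or \eqref{II}. For almost every $V$, every $p>3$ and every $r>2+\frac{4p-2}{m+1}$, one has $T_p(\varepsilon)<\varepsilon^{-r}$ for all sufficiently small $\varepsilon$.
\end{Theorem}

\begin{Corollary}
Let $m>1$, $p>3$ and $p\ge\frac{2m+1}{m-1}$. For almost every $V$, and every $F$ satisfying ${\bf A}_\beta$ for all $\beta$,
\[
\liminf_{\varepsilon\to0}\frac{\log T_p(\varepsilon)}{\log(1/\varepsilon)}\ge2+\frac{4p-2}{m+1}.
\]
For the function \eqref{F} the limit exists and equality holds.
\end{Corollary}

\begin{Remark}
Theorem \ref{T1} contains Theorems 1 and 2 of \cite{Z}, since the hypothesis $\beta>2p+4$ made there implies ours for large $p$. The threshold of order $r^4$ is replaced by $p>\max\{\frac12+\frac{(m+1)(r-2)}4,\,1+\frac r2\}$ for $r\ge2$.
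\end{Remark}

\begin{Remark}
For $1/2<m\le1$ both exponents are linear in $p$, but they do not coincide. Theorem \ref{T2} concerns the doubling of the norm and gives no upper bound for the lifespan. Special nonlinearities, for instance gauge invariant ones, may be stable for longer.
\end{Remark}

\section{A Lie algebra of unbounded vector fields}

\subsection{Notation}

For an index $k=(j,\sigma)\in\mathbb Z^*\times\{\pm1\}$ put $\bar k=(j,-\sigma)$, $\jb k=\jb j$, $z_{(j,+)}=\psi_j$ and $z_{(j,-)}=\bar\psi_j$. For a list $\bk=(k_1,\dots,k_n)$ put
\[
z^\bk=\prod z_{k_a},\quad \jb\bk=\prod\jb{k_a},\quad \M(\bk)=\sum\sigma_aj_a,\quad \Omega(\bk)=\sum\sigma_a\omega_{j_a}.
\]
Let $\mu_1(\bk)\ge\mu_2(\bk)\ge\cdots$ be the numbers $\jb{k_a}$ in decreasing order, \emph{with $\mu_i=1$ for $i>n$}.

Homogeneous polynomials $f=\sum f_\bk z^\bk$ and fields $U^k=\sum U^k_\bk z^\bk$ have coefficients symmetric in $\bk$. All fields are real, that is, $U^{\bar k}=\overline{U^k}$. The \emph{momentum} and the \emph{divisor} of $U^k_\bk$ are $\M=\M(\bar k,\bk)$ and $\Omega=\Omega(\bar k,\bk)$; those of $f_\bk$ are $\M(\bk)$ and $\Omega(\bk)$. Put
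\[
\LL_Uf=\sum_kU^k\partial_{z_k}f,\qquad [U,U']^k=\LL_UU'^k-\LL_{U'}U^k .
\]
Let $D$ be the field $\psi\mapsto\psi_x$. Then $[A,\cdot]$ and $\LL_A$ multiply coefficients by $\ii\Omega$, while $[D,\cdot]$ and $\LL_D$ multiply them by $\ii\M$.

A field of degree $n$ is \emph{Hamiltonian} if there are symmetric coefficients $S_\bh$, $\bh=(h_1,\dots,h_{n+1})$, $h_a=(j_a,\sigma_a)$, such that
\begin{equation}\label{ham}
U^{\bar h_a}_{\bh\setminus h_a}=\ii(n+1)\sigma_a\nu_{j_a}S_\bh .
\end{equation}
The $X_n$ are Hamiltonian, and so is the bracket of two Hamiltonian fields.

As in \cite{Z}, regularity in $x$ is measured by decay in the momentum. For a coefficient $x$ of momentum $\M$ we write
\[
x\preceq y\qquad\text{if}\qquad |x|\le Cy\jb\M^{-p-\ell}.
\]
The exponent $\ell$ starts at $\beta-p$. It may decrease from one formula to the next, by an amount independent of $p$; thus fixed powers of $\jb\M$ are harmless. The number of steps in the proof of Theorem \ref{T1} depends only on $m,p_*,r$, and $\beta_*$ is chosen so that $\ell\ge2$ at the end. Constants may depend on $V,F,p$ and the degrees, but not on the parameters $\varepsilon,\rho,N$ used below.

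A coefficient of $\LL_UU'$ at $(k,\bk)$ is a fixed linear combination of the sums
\begin{equation}\label{comp}
\sum_qU'^k_{q,\ba}\,U^q_\bb,
\end{equation}
where $(\ba,\bb)$ runs over the splittings of $\bk$. The momenta $\M',\M''$ of the two factors add up to $\M$. The index $q$ is determined by its sign and by $\M''$, and $\jb q\lesssim\mu_1(\bb)\jb{\M''}$. Since $\sum_{\M'+\M''=\M}\jb{\M'}^{-s}\jb{\M''}^{-s}\lesssim\jb\M^{-s}$ for $s\ge2$, it suffices to estimate \eqref{comp} term by term. The same applies to $\LL_Uf$. All such sums below converge absolutely, so the usual identities for formal Lie series hold coefficient by coefficient.

\subsection{The class $\GG$}

Define the weights
\[
\chi(\bk)=\min\Big\{\frac{\mu_1}{\mu_3},\,\mu_3\Big\}\prod_{i\ge4}\mu_i,\qquad w(\bk)=\chi(\bk)\jb\bk^{1/2}.
\]
Changing one of the numbers $\jb{k_a}$ by a factor $t\ge1$ changes $\chi$ by a factor at most $t$.

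\begin{Definition}
A homogeneous field $U$ of degree at least two belongs to $\GG$, with \emph{size} $K$, if $U=cD+B$, where $c$ is a real polynomial and
\[
c_\bl\preceq Kw(\bl),\qquad B^k_\bk\preceq K\jb k^{-1/2}w(\bk).
\]
\end{Definition}

\begin{Proposition}\label{lie}
Let $U=cD+B$ and $U'$ belong to $\GG$, with sizes $K$ and $K'$.
\begin{itemize}
\item[(i)] $[U,U']\in\GG$, with size $KK'$.
\item[(ii)] $U^k_\bk\preceq K\mu_1(\bk)\jb k^{-1/2}w(\bk)$.
\item[(iii)] Let $2<s\le p$ and $e\in\{0,1\}$. The multilinear maps with coefficients $\jb\M^\ell|B^k_\bk|$ and $\jb\M^\ell|c_\bl|$ send $H^{s-e}\times H^s\times\dots\times H^s$ to $H^{s-e}$ and to $\mathbb C$ respectively, with norm $O(K)$.
\end{itemize}
\end{Proposition}

The proof rests on the following lemma.

\begin{Lemma}\label{weight}
One has $\chi(q,\ba)\chi(\bb)\lesssim\jb{\M(\bar q,\bb)}^2\chi(\ba,\bb)$. In particular, taking formally $q=(0,+)$, one has $w(\ba)w(\bb)\lesssim\jb{\M(\bb)}^2w(\ba,\bb)$.
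\end{Lemma}

\begin{proof}
Put $a_i=\mu_i(q,\ba)$, $b_i=\mu_i(\bb)$ and $\mu_i=\mu_i(\ba,\bb)$. The two largest of $\jb q,b_1,b_2$ differ by a factor $O(\jb{\M(\bar q,\bb)})$. After lowering the largest, it suffices to prove $\chi(q,\ba)\chi(\bb)\le\chi(\ba,\bb)$ when
\begin{equation}\label{red}
\jb q=b_1\qquad\text{or}\qquad\jb q\le b_1=b_2 .
\end{equation}
Let $t=\max\{a_3,b_3\}$, $s=\min\{a_3,b_3\}$ and $\Pi=\prod_{i\ge4}a_ib_i$. Then
\[
\chi(q,\ba)\chi(\bb)\le\min\{\mu_1/t,t\}\,s\,\Pi .
\]
Replace $\jb q$ by $b_1$ in the list $(a_i)$ and reorder. This gives numbers $a_i'\ge a_i$, and $(\mu_i)$ is the union of $(a'_i)_{i\ge1}$ and $(b_i)_{i\ge2}$. The five numbers $a_1',a_2',a_3',b_2,b_3$ are at least $s$, and three of them are at least $t$. Also $a_i,b_i\le t$ for $i\ge4$. Hence $\mu_3\ge t$ and $\prod_{i\ge4}\mu_i\ge s^2\Pi$. This settles the case $\mu_3=t$.

Suppose $\mu_3>t$. If $t=b_3$, then $a_2'\ge t$, since otherwise only $a_1'$ and $b_2$ could exceed $t$. If $t=a_3$, then $b_2\ge t$, since otherwise, by \eqref{red}, only $a_1$ and $a_2$ could exceed $t$. In both cases four of the five numbers are at least $t$. Thus $\prod_{i\ge4}\mu_i\ge ts\Pi$, which suffices.
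\end{proof}

\begin{proof}[Proof of Proposition \ref{lie}]
With $U'=c'D+B'$,
\[
[U,U']=(c\LL_Dc'-c'\LL_Dc+\LL_Bc'-\LL_{B'}c)D+c[D,B']-c'[D,B]+[B,B'].
\]
The operators $\LL_D$ and $[D,\cdot]$ only produce a factor $\M$. In \eqref{comp} the factors $\jb q^{\pm1/2}$ cancel. So (i) follows from Lemma \ref{weight}, whose second inequality also gives (ii).

For (iii), use $\chi\le\prod_{i\ge3}\mu_i$, $\jb k\lesssim\mu_1\jb\M$ and $\mu_1\lesssim\jb k\mu_2\jb\M$. They give
\[
\jb k^{s-e}\mu_1^e|B^k_\bk|\lesssim K\mu_1^s(\mu_2\cdots\mu_n)^{3/2}\jb\M^{-\ell},\qquad
\mu_1(\bl)|c_\bl|\lesssim K\jb\bl^{3/2}\jb\M^{-\ell}.
\]
Now apply Young's inequality for each value of $\M$, together with $\sum\jb k^{3/2}|z_k|\lesssim\|\psi\|_s$.
\end{proof}

\section{Estimate of $\LL_U\|\psi\|_p^2$}

Put $\NN=\|\psi\|_p^2$. For $e\in\{0,1\}$, a homogeneous polynomial $f$ belongs to $\mathcal E^e$, with size $K$, if the multilinear form with coefficients $\jb\M^\ell|f_\bh|$ has norm $O(K)$ on $H^{p-e}\times H^p\times\dots\times H^p$.

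\begin{Definition}
A field $U$ is \emph{admissible} of size $K$ if it is Hamiltonian, belongs to $\GG$ with size $K$, and satisfies
\begin{equation}\label{adm}
\Omega\,U^k_\bk\preceq K\mu_1(\bk)\jb k^{-1/2}w(\bk).
\end{equation}
\end{Definition}

\begin{Proposition}\label{act}
If $U\in\GG$ has size $K$ and $f\in\mathcal E^e$ has size $K'$, then $\LL_Uf\in\mathcal E^e$, with size $KK'$.
\end{Proposition}

\begin{Proposition}\label{gain}
Let $U$ be admissible of size $K$ and let $f=\LL_U\NN$. Put $\mu_i=\mu_i(\bh)$, $\Pi=\prod_{i\ge5}\mu_i$ and
\[
g=\min\{\mu_2/\mu_4,\mu_4\}\,(\mu_3\mu_4)^{1/2}\,\Pi^{3/2}.
\]
Then
\begin{equation}\label{star}
|f_\bh|\lesssim K(\mu_1\mu_2)^{p-1/2}\mu_3\,g\,\jb\M^{-\ell}.
\end{equation}
In particular $f\in\mathcal E^1$, with size $K$.
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{act}]
Write $\LL_Uf=c\LL_Df+\LL_Bf$. Use Proposition \ref{lie}(iii) with $s=p$, and the inequality $\jb{\M'+\M''}\le2\jb{\M'}\jb{\M''}$.
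\end{proof}

\begin{proof}[Proof of Proposition \ref{gain}]
Take $K=1$, let $n$ be the degree of $U$, and order $\bh$ so that $\jb{h_a}=\mu_a$. Put $B_a=B^{\bar h_a}_{\bh\setminus h_a}$, and define $U_a$ likewise. Since $\LL_D\NN=0$,
\[
(n+1)f_\bh=\sum_a\mu_a^{2p}B_a .
\]
As $\mu_1\lesssim\mu_2\jb\M$, it is enough to show $f_\bh\preceq\mu_1^{2p-1}\mu_3g$.

We have $g=\chi(\bh\setminus h_1)(\mu_3\mu_4\Pi)^{1/2}$ and $\chi(\bh\setminus h_a)\le\chi(\bh\setminus h_1)\mu_1/\mu_a$. Hence $B_a\preceq g(\mu_1/\mu_a)^2$, and so $\mu_a^{2p}B_a\preceq\mu_1^{2p-1}\mu_ag$. This handles the terms $a\ge3$. It also handles $a=1,2$ if $\mu_1\le C\mu_3\jb\M$, where $C$ is a large constant.

Otherwise $\mu_2\asymp\mu_1$ and $\mu_2>\mu_3$, and there are three cases.
\begin{itemize}
\item If $h_2=\bar h_1$, then $U_1+U_2=0$ by \eqref{ham}. The same holds for the coefficients of $cD$, so the two terms cancel.
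\item If $\sigma_1=-\sigma_2$ and $j_1\ne j_2$, then $B_a=U_a$ for $a=1,2$, and $|j_1-j_2|\lesssim\mu_3\jb\M$. By \eqref{ham} the two terms add up to $B_1(\mu_1^{2p}-\mu_2^{2p}\nu_{j_2}/\nu_{j_1})\preceq g\mu_1^{2p-1}\mu_3$.
\item If $\sigma_1=\sigma_2$, then again $B_a=U_a$ for $a=1,2$, and $|\Omega|\gtrsim\mu_1^2$. By \eqref{adm}, $B_a\preceq g/\mu_1$.
\end{itemize}
This proves \eqref{star}. Since $\mu_3g\le(\mu_3\mu_4\Pi)^{3/2}$, we obtain
\[
\mu_1|f_\bh|\lesssim(\mu_1\mu_2)^p(\mu_3\mu_4\Pi)^{3/2}\jb\M^{-\ell}.
\]
As $p>2$, Young's inequality gives $f\in\mathcal E^1$.
\end{proof}

\section{Birkhoff normal form and non resonant condition}

\subsection{Non resonant condition}

The divisor $\Omega(\bh)$ is the integer $\sum\sigma_aj_a^2$ plus an integer combination of the independent variables $\hat V_j$. Call an index \emph{effective} in $\bh$ if its variable has a nonzero coefficient in this combination. Call $\bh$ \emph{balanced} if no index is effective, and \emph{irreducible} if it contains no pair $k,\bar k$.

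\begin{Lemma}\label{count}
For any $\delta>0$, the number of irreducible lists of at most three indices with $\sum\sigma j=a$ and $\sum\sigma j^2=b$ is $O((\jb a\jb b)^\delta)$. For at most two indices it is $O(1)$.
\end{Lemma}

\begin{proof}
The second claim follows by elimination. For three indices $x,y,z$ we may take the signs to be $(+,+,+)$ or $(+,+,-)$. Then, respectively,
\begin{equation}\label{quad}
(3x-a)^2+3(y-z)^2=6b-2a^2,\qquad 2(x-a)(y-a)=a^2-b .
\end{equation}
In the second case $x-a=z-y$ and $y-a=z-x$ are nonzero. The divisor bound applies to both equations.
\end{proof}

\begin{Lemma}\label{dio}
For almost every $V$, and all $n\ge1$ and $\delta>0$, there is $\gamma>0$ such that every unbalanced list $\bh$ of length $n$ satisfies
\begin{equation}\label{nr}
|\Omega(\bh)|\ge\gamma\,\jb{\M(\bh)}^{-m-2}\mu_4^{-m}\prod_{i\ge4}\mu_i^{-1-\delta}.
\end{equation}
\end{Lemma}

\begin{proof}
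Deleting a pair $k,\bar k$ changes neither $\Omega$ nor $\M$, and increases no $\mu_i$. So assume that $\bh$ is irreducible and ordered by size. We may also assume $|\sum\sigma j^2|\le n$, since otherwise $|\Omega|\ge1/2$.

We claim that some effective index has size $O(\mu_4\jb\M)$. Suppose that no index of size at most $\mu_4$ is effective. These indices then form a balanced list. At most three indices remain, and for them $a=\sum\sigma j=O(\mu_4\jb\M)$ and $|b|=|\sum\sigma j^2|\le n$. If their signs agree, they are bounded. Two indices $x,y$ of opposite signs are bounded unless $x=-y$, and then $2|x|=|a|$. For three indices with mixed signs, \eqref{quad} gives, say, $|x|\lesssim\jb a$. If $x$ is not effective, then $|x|=|z|$, so $y$ is effective and $y^2=|b|$. This proves the claim.

Integrating in the variable of this index, we see that \eqref{nr} fails for $\bh$ with probability $O(\gamma\jb\M^{-2}\prod_{i\ge4}\mu_i^{-1-\delta})$. Given $\M$ and $h_4,\dots,h_n$, Lemma \ref{count} leaves $O((\mu_4\jb\M)^{\delta/2})$ lists. For $\delta<1$ the total probability is therefore $O(\gamma)$. Let $\gamma\to0$, and intersect over $n$ and rational $\delta$.
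\end{proof}

From now on $V$ satisfies Lemma \ref{dio}.

\begin{Proposition}\label{res}
Let $0<\rho\le1$. Let $Z$ be admissible of size $K$ and degree at least three, with coefficients supported on $|\Omega|<\rho^2$. If $0<\tau<\min\{\frac{2p-1}{m+1},p-2\}$, then $\LL_Z\NN\in\mathcal E^0$, with size $K\rho^{2\tau}$. The decrease of $\ell$ depends only on $m$ and $\tau$.
\end{Proposition}

\begin{proof}
Let $f=\LL_Z\NN$. By \eqref{ham}, $f_\bh=\ii S_\bh\sum\sigma_a\nu_{j_a}\jb{j_a}^{2p}$, which vanishes for balanced $\bh$. So on the support of $f$,
\[
1\lesssim\big(\rho^2\jb\M^{m+2}\mu_4^{m+1+\delta}\Pi^{1+\delta}\big)^\tau .
\]
On the other hand, \eqref{star} gives
\[
|f_\bh|\jb\bh^{-p}\lesssim K\mu_3^{3/2-p}\mu_4^{-1/2-p}\Pi^{3/2-p}\jb\M^{-\ell}\le K\mu_4^{1-2p}\Pi^{3/2-p}\jb\M^{-\ell}.
\]
Multiplying the two bounds, with $\delta$ small, we get
\[
|f_\bh|\jb\bh^{-p}\lesssim K\rho^{2\tau}\Pi^{-1/2-\delta}\jb\M^{-\ell}.
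\]
This must be summed against $\prod_ay^{(a)}_{h_a}$, where the $y^{(a)}$ are nonnegative unit vectors of $\ell^2$ and $\bh$ is ordered by size.

Fix the signs, the indices $h_5,h_6,\dots$, the momentum $\M$, and the integer $\sum\sigma_aj_a^2$, which takes $O(1)$ values. Then $\sum_{a\le4}\sigma_aj_a$ and $\sum_{a\le4}\sigma_aj_a^2$ are fixed. The sum over $j_1,\dots,j_4$ is at most one Fourier coefficient of a product of four functions $\sum_jy_je^{\pm\ii(jx+j^2t)}$. It is $O(1)$ by Zygmund's inequality \cite{Zy},
\[
\Big\|\sum_jy_je^{\ii(jx+j^2t)}\Big\|_{L^4(\mathbb T^2)}\lesssim\|y\|_{\ell^2}.
\]
The sums over $h_5,h_6,\dots$ converge by the Cauchy--Schwarz inequality. Finally sum over $\M$.
\end{proof}

\subsection{Birkhoff normal form theorem}

\begin{Theorem}\label{NF}
Let $R\ge3$ and $0<\rho\le1$, and let $\beta-p$ be large in terms of $R$ and $m$. There are homogeneous fields $Y_1,\dots,Y_J$, with $J=2R-2$, and $Z=Z_3+\dots+Z_R$ such that:
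\begin{itemize}
\item[1)] each $Y_i$ is admissible of size $\rho^{1-n}$, where $n\ge2$ is its degree;
\item[2)] $Z_n$ has degree $n$, is admissible of size $\rho^{3-n}$, and is supported on $|\Omega|<\rho^2$;
\item[3)] the formal series $\tilde X=e^{{\rm ad}\,Y_J}\cdots e^{{\rm ad}\,Y_1}X$ equals $A+Z$ up to terms of degree greater than $R$.
\end{itemize}
\end{Theorem}

We shall not use the flows of the $Y_i$. We only need the formal identity
\begin{equation}\label{conj}
\LL_X\,\UU=\UU\,\LL_{\tilde X},\qquad \UU=e^{-\LL_{Y_1}}\cdots e^{-\LL_{Y_J}} .
\end{equation}

\subsection{Lemmas for the proof of Theorem \ref{NF}}

In general the $X_n$ do not belong to $\GG$. The following class is used to bring them there.

\begin{Definition}
Let $d\in\{0,1\}$. A homogeneous field $U$ of degree at least two belongs to $\mathcal S^d$ if there is a \emph{symbol} $u=u(\sigma,\sigma',\M,\bl)\preceq1$ such that
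\begin{equation}\label{S}
U^k_\bk\preceq\mu_1(\bk)^d,\qquad U^k_{k',\bl}-\xi^du\preceq\jb\xi^{d-1}\jb\bl .
\end{equation}
Here $\sigma,\sigma'$ are the signs of $k,k'$, and $\xi=\M(k')$.
\end{Definition}

When $|\xi|\lesssim\jb\bl\jb\M$, the second bound follows from the first. The coefficients of $X_n$ have the form $g_0(\M)+\sum_a\M(k_a)g_a(\M)$, where the $g_a\preceq1$ depend only on $\M$ and the signs. Hence $X_n\in\mathcal S^1$.

\begin{Lemma}\label{sym}
If $Y\in\mathcal S^0$ and $U\in\mathcal S^1$, then $[Y,U]\in\mathcal S^1$.
\end{Lemma}

\begin{proof}
Consider a term of \eqref{comp} formed from $Y$ and $U$, in either order. The first bound in \eqref{S} follows from $\jb q\lesssim\mu_1(\bb)\jb{\M''}$. For the second, put $L=\jb\bl\jb{\M'}\jb{\M''}$. We omit the decaying factors in $\M'$ and $\M''$.

Suppose that $k'$ lies in $\bb$, and let $y,u$ be the symbols of the two factors. Then $\M(q)=\xi+O(L)$. If $|\xi|\ge CL$, the term equals $\xi yu+O(L)$ by \eqref{S}. If $|\xi|<CL$, both the term and $\xi yu$ are $O(L)$. (This includes the missing index $\M(q)=0$ in Type II.)

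Suppose that $k'$ lies in $\ba$. If the outer factor is $U$, the term is $\xi uY^q_\bb+O(L)$, and $uY^q_\bb$ does not depend on $\xi$. If the outer factor is $Y$, the term is $O(\mu_1(\bb))=O(L)$.

Summing the coefficients of $\xi$ over $\M''$, the sign of $q$ and the splittings gives the symbol of $[Y,U]$.
\end{proof}

\begin{Lemma}[Homological equation]\label{hom}
Let $U\in\mathcal S^1$ be Hamiltonian. Let $U^{\rm r}$ be its part with $|\Omega|<\mu_1(\bar k,\bk)$, and let $Y$ have the coefficients $(U-U^{\rm r})^k_\bk/(\ii\Omega)$. Then $U+[Y,A]=U^{\rm r}$. The field $Y$ belongs to $\mathcal S^0$ and is admissible. The field $U^{\rm r}$ is Hamiltonian and belongs to $\mathcal S^1\cap\GG$.
\end{Lemma}

\begin{proof}
The multipliers are symmetric in $(\bar k,\bk)$, so both fields are Hamiltonian. Clearly $Y^k_\bk\preceq1$ and $\Omega Y^k_\bk\preceq\mu_1(\bk)$. Since $\jb k^{-1/2}w(\bk)\gtrsim\jb\M^{-1/2}$, the field $Y$ is admissible.

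\emph{Step 1: symbols.} Put $L=\jb\bl\jb\M$ and assume $|\xi|\ge CL$. We have $\M(k)=\xi+e$, where $e=\M(\bl)-\M=O(L)$. Moreover $\mu_1(\bl)\lesssim\jb e\jb\M\mu_2(\bl)$, so that $\mu_1(\bl)^2\lesssim\jb eL$. Therefore
\[
\Omega=\sigma'\xi^2-\sigma(\xi+e)^2+O(\jb eL).
\]
There are three cases.
\begin{itemize}
\item If $\sigma\ne\sigma'$, then $|\Omega|\ge\xi^2$. The coefficient of $U^{\rm r}$ vanishes, and $Y^k_{k',\bl}\preceq|\xi|^{-1}$.
\item If $\sigma=\sigma'$ and $e\neq0$, then $\Omega=-2\sigma e\xi(1+O(L/|\xi|))$. The coefficient of $U^{\rm r}$ vanishes, and $Y^k_{k',\bl}+u/(2\ii\sigma e)\preceq\jb\bl/|\xi|$.
\item If $\sigma=\sigma'$ and $e=0$, that is $k=k'$, then $\Omega=O(L)$. The coefficient of $Y$ vanishes.
\end{itemize}
Thus $Y\in\mathcal S^0$ and $U^{\rm r}\in\mathcal S^1$.

\emph{Step 2: $U^{\rm r}\in\GG$.} Let $n$ be the degree of $U$, and define
\[
c_\bl=\lim_{\jb k\to\infty}\frac{n\,U^k_{k,\bl}}{\ii\M(k)}\preceq1 .
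\]
By \eqref{ham}, $U^{\bar k}_{\bar k,\bl}=-U^k_{k,\bl}$, so the limit does not depend on the sign of $k$. The reality of $U$ then shows that $c$ is real. Put $B=U^{\rm r}-cD$ and $\mu_i=\mu_i(\bk)$. Step 1, with $k'$ the largest index of $\bk$, gives
\begin{equation}\label{B1}
B^k_\bk\preceq\min\{\mu_1,\ \mu_2\mu_3\cdots\mu_n\}.
\end{equation}

We claim that on the support of $B$,
\begin{equation}\label{B2}
\min\{\jb k,\mu_2\}\lesssim\mu_3\jb\M .
\end{equation}
For $cD$ this holds because $k$ occurs in $\bk$ and the other indices of $\bk$ have total momentum $\M$. For $U^{\rm r}$, suppose that the left side exceeds $C\mu_3\jb\M$. Let $\xi_1,\xi_2,\xi_3$ be the momenta of $\bar k$ and of the two largest indices of $\bk$. Their sum is $O(\mu_3\jb\M)$. For three numbers with sum zero, $|\pm\xi_1^2\pm\xi_2^2\pm\xi_3^2|$ equals $\sum\xi_a^2$ or some $2|\xi_a\xi_b|$. For large $C$ it follows that $|\Omega|\gtrsim\max|\xi_a|\min|\xi_a|$, and hence $|\Omega|\ge\mu_1(\bar k,\bk)$. This proves \eqref{B2}.

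If $\jb k\lesssim\mu_3\jb\M$, then $\mu_1\lesssim\mu_2\jb\M$, and \eqref{B1} gives $B^k_\bk\preceq(\mu_1\mu_2\mu_3/\jb k)^{1/2}$. If $\mu_2\lesssim\mu_3\jb\M$, then \eqref{B1} gives $B^k_\bk\preceq\mu_3\chi(\bk)$, while $\mu_3^2\lesssim\jb\M\jb\bk/\jb k$. In both cases $B^k_\bk\preceq\jb k^{-1/2}w(\bk)$.
\end{proof}

The iteration which proves Theorem \ref{NF} is given in the Appendix.

\section{Proof of Theorem \ref{T1}}

Choose $\tau,\delta>0$ and $R\ge3$ such that
\[
\tau<\min\Big\{\frac{2p_*-1}{m+1},p_*-2\Big\},\qquad \delta<1,\qquad 2+2\tau(1-\delta)>r,\qquad\delta(R-1)>r .
\]
These choices do not depend on $p\ge p_*$. Apply Theorem \ref{NF} with $\rho=\varepsilon^{1-\delta}$. Define the modified energy as the part of $\UU\NN$ of degree at most $R+1$:
\[
E=(\UU\NN)_{\le R+1}=\NN+E_3+\dots+E_{R+1}.
\]
By Propositions \ref{gain} and \ref{act}, $E_n\in\mathcal E^1$ with size $\rho^{2-n}$. Hence
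\begin{equation}\label{close}
|E-\NN|\lesssim\varepsilon^{2+\delta}\qquad\text{for }\|\psi\|_p\le2\varepsilon .
\end{equation}

Consider a solution in $H^{p+2}$, on an interval where $\|\psi\|_p\le2\varepsilon$. By \eqref{conj} and $\LL_A\NN=0$,
\[
\frac{dE}{dt}=(\UU\LL_Z\NN)_{\le R+1}+\LL_{X_{\ge R+1}}\NN+\sum_{n=3}^{R+1}\LL_{X_{\ge R+3-n}}E_n .
\]
By Propositions \ref{res} and \ref{act}, the part of degree $n\ge4$ of the first term belongs to $\mathcal E^0$, with size $\rho^{4-n+2\tau}$. So the first term is $O(\varepsilon^4\rho^{2\tau})$. By \eqref{tail} the second is $O(\varepsilon^{R+2})$. By \eqref{tail} and $E_n\in\mathcal E^1$, the $n$-th term of the sum is $O(\rho^{2-n}\varepsilon^{R+2})$. Altogether,
\[
\Big|\frac{dE}{dt}\Big|\lesssim\varepsilon^{4+2\tau(1-\delta)}+\varepsilon^{3+\delta(R-1)}=o(\varepsilon^{2+r}).
\]
Let $\|\psi(0)\|_p\le\varepsilon$. By \eqref{close} and a continuity argument, the solution exists for $|t|\le\varepsilon^{-r}$ and satisfies $\|\psi(t)\|_p\le(1+o(1))\varepsilon$ there, uniformly in the data. Data in $H^p$ are treated by approximation. \qed

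\section{Proof of Theorem \ref{T2}}

Let $F$ be given by \eqref{F}, so that $X=A+X_3$. The equation is invariant under $\psi\mapsto e^{\ii y}\psi(\cdot+y)$, $y\in\mathbb R$. This group is generated by $D'\psi=\psi_x+\ii\psi$. A monomial $z^\bh$ is \emph{invariant} if $\sum\sigma_a(j_a+1)=0$.

\subsection{Choice of the resonant modes}

Given $j_1,\dots,j_4$, put $j_0=-1$ and
\[
\Lambda=\{j_0,\dots,j_4\},\quad I_a=|\psi_{j_a}|^2,\quad G=\bar\psi_{j_1}\psi_{j_2}\psi_{j_3}\psi_{j_4},\quad\Delta=\hat V_{j_1}-\hat V_{j_2}-\hat V_{j_3}-\hat V_{j_4}.
\]

\begin{Lemma}\label{good}
Fix $R$ and $0<\delta<1/8$. For almost every $V$ and every sufficiently large dyadic $N$, there are distinct integers $j_1,\dots,j_4$ and a number $d\in[N,8N]$ such that:
\begin{itemize}
\item[(a)] $j_1=j_2+j_3+j_4+2$, $\ j_1^2=j_2^2+j_3^2+j_4^2$, and $(j_1,\dots,j_4)/d\to(3,2,2,-1)$ as $N\to\infty$;
\item[(b)] $\zeta\le\Delta\le2\zeta$, where $\zeta=N^{-m-1+\delta}$;
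\item[(c)] every invariant monomial of degree at most $R+1$, with $|\Omega|<N^{-m-1/2}$ and at most two factors outside $\Lambda$, is a product of factors $|\psi_j|^2$, $G$ and $\bar G$.
\end{itemize}
\end{Lemma}

\begin{proof}
\emph{Step 1: many quadruples satisfy (a).} Take a prime $a\in[\sqrt N,2\sqrt N]$ and an integer $c$ with $0<c-a\le\sqrt N/\log N$. Choose integers $b,e$ with $ae-bc=1$ and $0\le b<a$. Then $0<e-b\le c-a$. Put
\[
d=a^2+b^2,\qquad t=ac+be,\qquad d'=c^2+e^2 .
\]
We have $dd'-t^2=1$, $d<t<d'$ and $d'/d\to1$. A direct computation shows that
\[
(j_1,j_2,j_3,j_4)=(t+d+d'-1,\ t+d-1,\ t+d'-1,\ -t-1)
\]
satisfies (a). The Gram matrix of an element of $SL_2(\mathbb Z)$ determines it up to four choices. By Chebyshev's bound for primes, we obtain $\gtrsim N/\log^2N$ quadruples. By Lemma \ref{count}, each integer occurs in $O(N^{\delta/4})$ of them. So we can select $\gtrsim N^{1-\delta/2}$ quadruples whose sets $\{|j_1|,\dots,|j_4|\}$ are disjoint.

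For the selected quadruples the events (b) are independent. Each has probability $\gtrsim\zeta N^m$: restrict to $|\hat V_{j_a}|\le j_1^{-m}/12$ for $a=2,3,4$, and integrate in $\hat V_{j_1}$.

\emph{Step 2: property (c).} Fix a quadruple. It suffices to consider irreducible invariant lists $\bh$ with $|\sum\sigma j^2|\le R+1$ and at most two indices outside $\Lambda$. By the second claim of Lemma \ref{count} there are $O(1)$ of them. Suppose that $z^\bh$ is not of the form $G^n$, $n\in\mathbb Z$, where $G^{-1}$ stands for $\bar G$. We claim that $(\Delta,\Omega(\bh))$ has a nonzero Jacobian with respect to two variables whose indices are $O(N)$.

This is clear unless the coefficients of $\hat V_{j_0},\dots,\hat V_{j_4}$ in $\Omega(\bh)$ are $n$ times those in $\Delta$, for some $n\in\mathbb Z$. Assume this. Call a factor \emph{foreign} if its variable is not one of these five. By (a), the factors which are not foreign contribute zero to $\sum\sigma j^2$. There are three possibilities.
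\begin{itemize}
\item There is no foreign factor. Then the outside indices lie in $-\Lambda$, and reversing them gives $G^n$ times actions, which is invariant. So $\sum\sigma j=0$ over the outside indices. The elements of $\Lambda$ have distinct nonzero moduli and $\bh$ is irreducible, so there is no outside index. Then $z^\bh=G^n$, which was excluded.
\item The foreign factors are $\psi_j\bar\psi_{-j}$ with $j\ne0$. Then the rest is $G^n$, and $z^\bh$ is not invariant.
\item In all other cases the foreign indices are bounded and one of them is effective. Its variable and $\hat V_{j_1}$ give a nonzero Jacobian.
\end{itemize}
This proves the claim. The Jacobian is an integer and the two densities are $O(N^m)$. So the probability that (b) holds and (c) fails is $O(\zeta N^m\cdot N^{-1/2})$.

\emph{Step 3.} Let $E\gtrsim N^{\delta/2}$ be the expected number of selected quadruples satisfying (b). By Chebyshev's inequality, more than $E/2$ of them do so, except with probability $O(1/E)$. By Markov's inequality, fewer than $E/2$ satisfy (b) without (c), except with probability $O(N^{-1/2})$. These probabilities are summable over dyadic $N$, and the Borel--Cantelli lemma applies.
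\end{proof}

\subsection{Construction of the unstable solution}

Let $V$ satisfy Lemma \ref{good} for all $R$ and all rational $\delta\in(0,1/8)$. Choose such a $\delta$ with $2+\frac{4p-2}{m+1-2\delta}<r$. Given a small $\varepsilon$, choose a dyadic $N$, and then $\rho$, by
\[
\varepsilon^2\asymp N^{-m-1+2\delta},\qquad\rho^2=N^{-m-1/2}.
\]
Then $\zeta=o(\varepsilon^2)$ and $\varepsilon/\rho\lesssim N^{-1/8}$. Apply Theorem \ref{NF} and Lemma \ref{good}, with a large $R$ to be fixed at the end.

The construction in the Appendix preserves invariance, and $Z_3$ is the part of $X_3$ with $|\Omega|<\rho^2$. If $U=cD+B\in\GG$ is invariant, we may take $c$ and $B$ invariant by discarding their other monomials. Write $U=cD'+\tilde U$. By Lemma \ref{weight}, $\tilde U=B-\ii c\psi$ satisfies the same bounds as $B$. Moreover,
\begin{equation}\label{tilde}
\LL_Uf=\LL_{\tilde U}f\qquad\text{for every invariant }f .
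\end{equation}

\emph{Step 1: the normal form on $\Lambda$.} Restrict to functions with Fourier support in $\Lambda$. By Lemma \ref{good}(c), the Hamiltonian of $Z$ is there a polynomial in $I_0,\dots,I_4,G,\bar G$. Hence $\LL_{A+Z}I_0=0$, and $\LL_{A+Z}I_a$ and $\LL_{A+Z}G$ are polynomials in the same quantities.

Consider the monomials of the Hamiltonian which consist of $I_0^l$ and of $\kappa$ factors with indices among $j_1,\dots,j_4$. The number $\kappa$ is even. We estimate their contribution through \eqref{tilde}. The weight $\jb k^{-1/2}w(\bk)$ is $O(1)$ for $\kappa=2$, and $O(N^{1+3(\kappa-4)/2})$ for $\kappa\ge4$. The size is $\rho^{4-\kappa-2l}$.

The field $A$ and the terms with $\kappa\le2$ preserve the actions. They contribute $\ii\varpi(I_0)G$ to $\LL_{A+Z}G$, where $\varpi$ is a real polynomial. By \eqref{P}, the term $\lambda|\psi|^4$ shifts $\omega_{j_a}$ by $4\lambda(j_a-1)I_0$ in Type I, and by $4\lambda j_aI_0$ in Type II. So by (a), for $0\le I_0\le\rho^2$,
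\[
\varpi(I_0)=\Delta-c_0\lambda I_0+O(I_0^2/\rho^2),\qquad\varpi'(I_0)=O(1),
\]
with $c_0=16$ in Type I and $c_0=8$ in Type II. By (b) there is $I_*>0$ such that
\[
\varpi(I_*)=0,\qquad I_*=O(\zeta).
\]

Define $\alpha\asymp\varepsilon N^{-p}$ by $I_*+\alpha^2\sum_{a=2}^4|j_a|^{2p}=(0.99\,\varepsilon)^2$. Rescale by
\[
J_a=I_a/\alpha^2\quad(1\le a\le4),\qquad\Gamma=G/\alpha^4,\qquad s=d\alpha^2t .
\]
In the equations for $(J,\Gamma)$, the terms with $\kappa\ge4$ have coefficients
\[
O\big((N^{3/2}\alpha/\rho)^{\kappa-4}(I_0/\rho^2)^l\big).
\]
For $I_0=O(\zeta)$ these tend to zero, unless $\kappa=4$ and $l=0$. The latter terms come from $X_3$. By \eqref{P} and (a), they converge to a polynomial system $\Sigma_\lambda$ which depends only on the type and, continuously, on $\lambda$.

\emph{Step 2: the limit system.} The system $\Sigma_0$ is satisfied by $J_a=|v_a|^2$ and $\Gamma=\bar v_1v_2v_3v_4$ whenever
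\[
v_1'=\ii g_1v_2v_3v_4,\quad v_2'=\ii g_2v_1\bar v_3\bar v_4,\quad v_3'=\ii g_3v_1\bar v_2\bar v_4,\quad v_4'=\ii g_4v_1\bar v_2\bar v_3 .
\]
Here $g=(18,18,18,18)$ in Type I and $g=(18,12,12,-6)$ in Type II. Start from $v=(0,1,1,1)$. Then $v_1=\ii u$, the functions $u,v_2,v_3,v_4$ are real, and $v_a^2=1-g_au^2/18\ge1-u^2$ for $a\ge2$. Thus $u'\ge18(1-u^2)^{3/2}$ while $u<1$, and $u^2=0.9$ at some time $s_*$.

Choose $\lambda_0$ so that, for $\lambda\le\lambda_0$ and both types, the solution of $\Sigma_\lambda$ with these data exists on $[0,s_*]$ and has $J_1(s_*)>0.85$. Put
\[
T=\frac{s_*}{d\alpha^2}\asymp\varepsilon^{-2}N^{2p-1}.
\]
By the choice of $\delta$, $T<\varepsilon^{-r}$ for small $\varepsilon$. Assume, for a contradiction, that $T_p(\varepsilon)>T$.

\emph{Step 3: comparison with a true solution.} Replace each $Y_i$ by $\tilde Y_i$ in $\UU$. The resulting operator is composition with a formal map, and by \eqref{tilde} it agrees with $\UU$ on invariant polynomials. Let $\Psi$ be this map truncated at degree $R$. By Proposition \ref{lie}(iii) and $p>3$, its part of degree $n$ has norm $O(\rho^{1-n})$ on $H^p$ and on $H^{p-1}$. So $\Psi-{\rm id}$ has Lipschitz constant $O(\varepsilon/\rho)$ on the ball $\|\psi\|_p\le2\varepsilon$.

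Put $\vartheta=(\varepsilon/\rho)^{R+1}$ and
\[
\phi^0=\sqrt{I_*}\,e^{-\ii x}+\alpha\sum_{a=2}^4e^{\ii j_ax},\qquad\|\phi^0\|_p=0.99\,\varepsilon .
\]
By contraction and density, there is a smooth $\psi(0)$ with $\|\psi(0)\|_p\le\varepsilon$ and $\|\Psi(\psi(0))-\phi^0\|_p\le\vartheta$. By assumption its solution satisfies $\|\psi(t)\|_p<2\varepsilon$ on $[0,T]$. Put $\phi(t)=\Psi(\psi(t))$.

Let $f$ be one of the invariant polynomials $I_0,\dots,I_4$, $G$ and
\[
Q=\sum_{j\notin\Lambda}\jb j^{2p-2}|\psi_j|^2 .
\]
They are bounded on $H^{p-1}$, and $\LL_Af$ is $0$ or $\ii\Delta G$. By \eqref{conj} and \eqref{tail},
\[
\frac d{dt}(\UU f)_{\le R}(\psi)=(\UU\LL_{A+Z}f)_{\le R}(\psi)+O(\vartheta).
\]
Up to $O(\vartheta)$, the two truncated series equal $f(\phi)$ and $(\LL_{A+Z}f)(\phi)$. Indeed, the differences are finite sums of terms of degree $n>R$, each of them $O((\varepsilon/\rho)^n)$. Therefore
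\begin{equation}\label{int}
f(\phi(t))=f(\phi^0)+\int_0^t(\LL_{A+Z}f)(\phi(t'))\,dt'+O(\vartheta T),\qquad0\le t\le T .
\end{equation}

By Lemma \ref{good}(c) and \eqref{ham}, every monomial of $\LL_ZQ$ has at least three factors outside $\Lambda$. By \eqref{tilde} and Proposition \ref{lie}(iii), $|\LL_ZQ|\lesssim Q^{3/2}$ at $\phi(t)$. Now $T$ and $1/\alpha$ are bounded by powers of $N$ independent of $R$, whereas $\vartheta\lesssim N^{-R/8}$. For large $R$, \eqref{int} and a continuity argument give $Q(\phi(t))\lesssim\vartheta T$ on $[0,T]$.

For $f=I_a$ and $f=G$ we may thus replace $\phi$ in \eqref{int} by its projection on $\Lambda$, with a total error $O(\vartheta^{1/2}T^{3/2})$. In particular, $I_0(\phi(t))-I_*$ and $\varpi(I_0(\phi(t)))$ have at most this size. Fix $R$ so large that $\vartheta^{1/2}T^{5/2}\alpha^{-4}\to0$. By Step 1, as long as $(J,\Gamma)$ stays bounded, it solves the integral form of $\Sigma_\lambda$ on $[0,s_*]$ with error $o(1)$. Gronwall's inequality gives $J_1(s_*)\ge0.8$ for small $\varepsilon$.

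\emph{Step 4: conclusion.} By (a) and the definition of $\alpha$,
\[
\|\phi(T)\|_p^2\ge0.8\,\alpha^2j_1^{2p}=(1+o(1))\,0.8\,(0.99\,\varepsilon)^2\frac{9^p}{2\cdot4^p+1}.
\]
For $p\ge3$ the last fraction is at least $729/129$. So the right side exceeds $4.4\,\varepsilon^2$ for small $\varepsilon$. Since $\|\phi(T)-\psi(T)\|_p=o(\varepsilon)$, this contradicts $\|\psi(T)\|_p<2\varepsilon$. Hence $T_p(\varepsilon)\le T<\varepsilon^{-r}$. \qed

\section{Appendix}

\begin{proof}[Proof of Theorem \ref{NF}]
We discard all terms of degree greater than $R$, and write the current field as $A+\sum_{n\ge2}U_n$. If $Y$ has degree $n$, then $e^{{\rm ad}\,Y}$ leaves the lower degrees unchanged and replaces $U_n$ by $U_n+[Y,A]$. The other new terms are iterated brackets of $Y$ with $[Y,A]$ or with some $U_{n'}$. All the fields below are Hamiltonian.

\emph{First stage.} For $n=2,\dots,R$ in turn, take the generator given by Lemma \ref{hom} for $U_n$. By Lemma \ref{sym} all terms stay in $\mathcal S^1$. At the end every $U_n$ belongs to $\GG$. Nothing depends on $\rho$, so all sizes are $O(1)$.

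\emph{Second stage.} Multiplication of the coefficients by a function of $\Omega$ acts separately on $c$ and on $B$, because $\Omega(\bar k,k,\bl)=\Omega(\bl)$.

For $n=2$ take $Y=U_2/(\ii\Omega)$. A list of three indices is unbalanced and has $\mu_4=1$, so \eqref{nr} gives $|\Omega|\gtrsim\jb\M^{-m-2}$. Thus $Y\in\GG$ with size $O(1)$. After this step $U_2=0$, and by Proposition \ref{lie}(i) the other terms have size $O(1)$. In particular,
\begin{equation}\label{ind}
U_{n'}\in\GG\ \text{ has size }\rho^{3-n'},\qquad3\le n'\le R .
\end{equation}

For $n=3,\dots,R$ in turn, let $Z_n$ be the part of $U_n$ with $|\Omega|<\rho^2$, and take $Y=(U_n-Z_n)/(\ii\Omega)$. Then $Y$ has size $\rho^{1-n}$, and $[Y,A]=Z_n-U_n$ has size $\rho^{3-n}$. The bracket of $Y$ with a field of degree $n'$ and size $\rho^{3-n'}$ has degree $n+n'-1$ and size $\rho^{3-(n+n'-1)}$. So \eqref{ind} is preserved, and the final field is $A+Z$.

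Finally, \eqref{adm} holds for the generators of the second stage and for the $Z_n$. This follows from Proposition \ref{lie}(ii), applied to $U_n$.
\end{proof}

\end{document}
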